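\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Q}{Q^\ast}
\newcommand{\cov}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\symdif}{\mathbin{\triangle}}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\arc}[2][n]{[#2]_{#1}}
\DeclareMathOperator{\conv}{conv}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\title{A short proof of the adjacency criterion for row circular set covering polyhedra}
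\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aguilera, Katz and Tolomei characterized the edges of the set covering polyhedron of a row circular matrix by means of the joint saturation graph. We give a short proof of their theorem. Sufficiency, which holds for all binary matrices, takes one step of the simplex method. Necessity follows by cutting the circle in two places and exchanging the two covers between the cuts. We also verify their family of minimally nonideal matrices directly.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

By a theorem of Chv\'atal~\cite{Ch75}, two stable sets of a graph span an edge of the stable set polytope exactly when their symmetric difference induces a connected subgraph. Adjacency in other binary polyhedra has been studied in the same spirit by Hausmann and Korte~\cite{HK78}, by Matsui and Tamura~\cite{MT95} and, recently, by Del Pia and Xu~\cite{DX26}. A simple criterion cannot always be expected: recognizing non-adjacent vertices is NP-complete for traveling salesman polytopes (Papadimitriou~\cite{Pa78}) and for set covering polytopes (Matsui~\cite{Ma94}).

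Aguilera, Katz and Tolomei~\cite{AKT} found a class of covering problems which does admit one. To two vertices of the unbounded set covering polyhedron they attached a bipartite graph, the joint saturation graph, and showed that the vertices are adjacent whenever a partite set of this graph lies within one component. Their main theorem is a sharpened converse: for a row circular matrix, two vertices are adjacent if and only if either the graph is connected, or the supports are disjoint and the graph has two components, one of them a single node. The same criterion decides whether these vertices are adjacent in the bounded version of the polyhedron~\cite{AKTadd}.

The only earlier proof of this converse that we know of is the original one. It uses eight lemmas, which describe the paths and cycles of the graph, reduce the problem to a minor with at most three ones per row, and dispose of graphs without edges. The two supports are then exchanged along a component, and a case analysis at the ends of the component shows that the new sets are covers.

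We keep the idea of an exchange, but perform it between \emph{any} two places on the circle, without regard to components. If the vertices are adjacent, each such exchange must leave some row uncovered, and these rows supply the edges of the graph. Thus one lemma replaces the eight, no minor is taken, and the shape of the graph is a consequence of the argument instead of a prerequisite. The standing assumptions of~\cite{AKT} (no dominating rows, between $2$ and $n-1$ ones per row, no constant column) are not needed.

Section~\ref{sec:background} fixes the notation and recalls two elementary facts on polyhedra, and Section~\ref{sec:graph} defines the graph. The sufficient condition is proved in Section~\ref{sec:suf} (Theorem~\ref{thm:suf}), and the characterization in Section~\ref{sec:nec} (Theorem~\ref{thm:main}). Section~\ref{sec:mni}, which is independent of these proofs, treats the minimally nonideal matrices obtained in~\cite{AKT} as an application. Statements of~\cite{AKT} are numbered as in its arXiv version, and are cited only for attribution.

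\section{Notation and preliminary results}
\label{sec:background}

We write $[n]=\{1,\dots,n\}$, $\ee_i$ for the $i$-th unit vector, and $\symdif$ for symmetric difference. For $X\subset[n]$ and $x\in\RR^n$, let $\chi(X)$ be the characteristic vector of $X$ and let $x(X)=\sum_{i\in X}x_i$.

Throughout, $A$ is a binary matrix with $n$ columns and no zero row, and $\cov$ is the family of supports of its rows. The \emph{set covering polyhedron} and its linear relaxation are
\[
\Q(A)=\conv\bigl(Q(A)\cap\ZZ^n\bigr)
\qquad\text{and}\qquad
Q(A)=\{x\in\RR^n\mid Ax\ge\one,\ x\ge\zero\}.
\]
A \emph{transversal} is a subset of $[n]$ meeting every member of $\cov$. The vertices of $\Q(A)$ are the characteristic vectors of the inclusionwise minimal transversals. Two distinct vertices are \emph{adjacent} if the segment joining them is a face.

Our first fact is the principle of the simplex method (see, e.g., \cite{Sc86}). It holds because the directions of the edges at a vertex generate the cone of feasible directions there.

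\begin{propo}\label{propo:simplex}
If a vertex $v$ of a polyhedron $F$ does not minimize a given linear function over $F$, then this function strictly decreases along some edge of $F$, possibly unbounded, leaving $v$.
\end{propo}

The second is the usual midpoint test, a version of which is \cite[Proposition~2.6]{AKT}.

\begin{propo}\label{propo:midpoint}
Let $v$ and $v'$ be adjacent vertices of $\Q(A)$. If $X$ and $X'$ are transversals with $\chi(X)+\chi(X')=v+v'$, then $\chi(X)\in\{v,v'\}$.
\end{propo}

\begin{proof}
The segment joining $v$ and $v'$ is a face containing the midpoint of $\chi(X)$ and $\chi(X')$, so it contains $\chi(X)$. Its only binary points are its ends.
\end{proof}

\section{The joint saturation graph}
\label{sec:graph}

From here to the end of Section~\ref{sec:nec}, $v=\chi(S)$ and $v'=\chi(S')$ are distinct vertices of $\Q(A)$, and
\[
P=S\setminus S',\qquad P'=S'\setminus S,\qquad W=P\cup P',\qquad
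\cov_0=\{C\in\cov\mid C\cap S\cap S'=\emptyset\}.
\]
By the minimality of $S$ and $S'$, neither $P$ nor $P'$ is empty. Since $S$ and $S'$ are transversals, every member of $\cov_0$ meets both $P$ and $P'$.

\begin{defn}[{\cite[Definitions~3.1 and~3.4]{AKT}}]
The \emph{joint saturation graph} $\G=\G(v,v')$ is the simple bipartite graph with partite sets $P$ and $P'$ in which $p\in P$ and $p'\in P'$ are neighbors when some $C\in\cov$ satisfies
\begin{equation}\label{equ:edge}
C\cap S=\{p\}\quad\text{and}\quad C\cap S'=\{p'\}.
\end{equation}
It is \emph{partite-connected} if some component contains $P$ or $P'$, and \emph{almost-connected} if it consists of an isolated node and exactly one other component.
\end{defn}

Equivalently, the edges of $\G$ are the two-element sets of the form $C\cap W$ with $C\in\cov_0$.

\section{A sufficient condition for adjacency}
\label{sec:suf}

Here $A$ need not be row circular. As in~\cite{AKT}, we propagate tight inequalities along the paths of $\G$. Proposition~\ref{propo:simplex} then spares us the analysis of convex combinations.

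\begin{thm}[{\cite[Theorem~4.3]{AKT}}]\label{thm:suf}
If $\G$ is partite-connected, then $v$ and $v'$ are adjacent in $\Q(A)$.
\end{thm}

\begin{proof}
By symmetry, suppose that $P$ lies in one component. Let $F$ be the face of $\Q(A)$ on which $x_i=0$ for all $i\notin S\cup S'$, and $x(C)=1$ for all $C\in\cov$ defining an edge as in~\eqref{equ:edge}. It contains $v$ and $v'$. Each $x\in F$ satisfies $x_p+x_{p'}=1$ for every edge $pp'$ of $\G$, and so is constant on $P$.

Fix $q\in P$. As $v_q=1$ and $v'_q=0$, the coordinate $x_q$ strictly decreases along some edge of $F$ leaving $v$. This edge is bounded because $x_q\ge0$, so it ends at a vertex $\chi(T)$ of $\Q(A)$ which is adjacent to $v$ and has $q\notin T$. Since $\chi(T)\in F$, we get $T\subset(S\cup S')\setminus P=S'$. The minimality of $S'$ gives $T=S'$.
\end{proof}

\section{Characterization of adjacency for row circular matrices}
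\label{sec:nec}

For $i,j\in[n]$, the \emph{circular arc} $\arc{i,j}$ is $\{i,\dots,j\}$ if $i\le j$, and $\{i,\dots,n,1,\dots,j\}$ otherwise. In this section $A$ is \emph{row circular}~\cite{BOR80}, that is, all members of $\cov$ are circular arcs.

List the elements of $W$ as $w_1<\dots<w_N$, and put $w_{N+1}=w_1$. Let $Z$ be the cycle on $W$ with one edge from $w_i$ to $w_{i+1}$ for each $i\in[N]$; if $N=2$, it has two parallel edges. We call the edges of $Z$ \emph{gaps}, and say that the $i$-th gap \emph{spans} the arc $\arc{w_i,w_{i+1}}$. Let $M$ be the set of gaps having both ends in $P$ or both ends in $P'$.

For $C\in\cov_0$, let $\Gamma(C)$ be the set of gaps whose spans are contained in $C$. A circular arc containing $p$ and $q$ contains $\arc{p,q}$ or $\arc{q,p}$, so
\begin{equation}\label{equ:conn}
\text{the subgraph of $Z$ with nodes $C\cap W$ and edges $\Gamma(C)$ is connected.}
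\end{equation}
As this subgraph meets both $P$ and $P'$, we have
\begin{equation}\label{equ:notM}
\Gamma(C)\setminus M\ne\emptyset\quad\text{for all } C\in\cov_0.
\end{equation}
Call a gap $h$ \emph{tight} if $\Gamma(C)=\{h\}$ for some $C\in\cov_0$. By~\eqref{equ:conn}, $C\cap W$ then consists of the two ends of $h$. Hence \emph{the ends of a tight gap are neighbors in $\G$}.

\begin{lem}\label{lem:exchange}
If $v$ and $v'$ are adjacent, then for any two distinct gaps $g$ and $h$ there exists $C\in\cov_0$ with $\Gamma(C)\subset M\symdif\{g,h\}$.
\end{lem}

\begin{proof}
Deleting $g$ and $h$ splits $Z$ into two paths, possibly single nodes. Let $D$ be the node set of one of them, and exchange $S$ and $S'$ on $D$:
\[
X=S\symdif D,\qquad X'=S'\symdif D.
\]
Both sets contain $S\cap S'$, each node of $W$ lies in exactly one of them, and $\chi(X)+\chi(X')=v+v'$. The gaps with exactly one end in $D$ are $g$ and $h$. Therefore the gaps having both ends in $X$ or both ends in $X'$ are precisely those of $M\symdif\{g,h\}$.

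Since $\emptyset\ne D\ne W$, the set $X$ is neither $S$ nor $S'$. By Proposition~\ref{propo:midpoint}, one of $X$ and $X'$ is disjoint from some $C\in\cov$. Then $C\in\cov_0$, and all of $C\cap W$ lies in the other set. Thus $\Gamma(C)\subset M\symdif\{g,h\}$.
\end{proof}

\begin{thm}[{\cite[Theorem~5.14]{AKT}}]\label{thm:main}
Let $A$ be row circular, and let $v=\chi(S)$ and $v'=\chi(S')$ be distinct vertices of $\Q(A)$, with joint saturation graph $\G$. Then $v$ and $v'$ are adjacent in $\Q(A)$ if and only if
\begin{enumerate}[\quad\upshape(a)]
\item $\G$ is connected, or
\item $\G$ is almost-connected and $S\cap S'=\emptyset$.
\end{enumerate}
\end{thm}

\begin{proof}
Either condition makes $\G$ partite-connected, and so implies adjacency by Theorem~\ref{thm:suf}. Conversely, let $v$ and $v'$ be adjacent. Applied to two gaps of $M$, Lemma~\ref{lem:exchange} would contradict~\eqref{equ:notM}. Hence $\card{M}\le1$.

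Suppose that $M=\{g\}$. For every gap $h\ne g$, the lemma and~\eqref{equ:notM} give $C\in\cov_0$ with $\Gamma(C)=\{h\}$. So all gaps of the spanning path $Z-g$ are tight, and (a) holds.

Suppose now that $M=\emptyset$, so that $Z$ is an even cycle, and that (a) fails. Then at least two gaps are not tight. For any two such gaps $g$ and $h$, the lemma gives $C\in\cov_0$ with $\Gamma(C)\subset\{g,h\}$. As $\Gamma(C)$ is nonempty and neither gap is tight,
\begin{equation}\label{equ:two}
\Gamma(C)=\{g,h\},
\end{equation}
and so $g$ and $h$ share an end by~\eqref{equ:conn}. An even cycle has no three edges which pairwise share an end. Hence there are exactly two non-tight gaps, and deleting them from $Z$ leaves an isolated node and a path of tight gaps through all other nodes. Since $\G$ is not connected, it is almost-connected. Finally, the span of every gap is contained in a member of $\cov_0$, by tightness or by~\eqref{equ:two}, and so avoids $S\cap S'$. The spans cover $[n]$, so $S\cap S'=\emptyset$ and (b) holds.
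\end{proof}

In particular, for row circular matrices adjacency is equivalent to partite-connectedness. The proof also gives the shape of $\G$ and the bound on cardinalities found in~\cite[Lemma~5.7 and Corollary~5.16]{AKT}.

\begin{coro}
If $A$ is row circular and $v$ and $v'$ are adjacent, then $\G$ is a path, a cycle, or a path together with an isolated node. Moreover, $\card{S}$ and $\card{S'}$ differ by at most one.
\end{coro}

\begin{proof}
By~\eqref{equ:conn}, neighbors in $\G$ are the ends of a gap. So $\G$ is a subgraph of $Z$, and the first claim follows from the theorem. Since $\card{M}\le1$, the nodes of some spanning path of $Z$ alternate between $P$ and $P'$, which gives the second.
\end{proof}

This alternation is akin to that of the sorted pairs of Sturmfels~\cite[Chapter~14]{St96}. The next example, taken from~\cite[Table~1]{AKT}, shows how alternative (b) arises.

\begin{exam}
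Let $\cov$ consist of all circular arcs of $[15]$ with six elements, and let $S=\{6,12,15\}$ and $S'=\{3,9,14\}$. The cycle $Z$ visits $3,6,9,12,14,15$ in this order, and $M=\emptyset$. All gaps are tight except the two at the node $14$, which is isolated in $\G$. The exchange on $D=\{14\}$ produces $X'=\{3,9\}$, which misses $C=\arc[15]{10,15}$. This arc satisfies~\eqref{equ:two}.
\end{exam}

\section{Minimally nonideal matrices}
\label{sec:mni}

A binary matrix $E$ with $n$ columns is \emph{minimally nonideal} if $Q(E)$ has a fractional vertex, while $Q(E)\cap\{x\mid x_i=\varepsilon\}$ is integral for all $i\in[n]$ and $\varepsilon\in\{0,1\}$. Cornu\'ejols and Novick~\cite{CN94} constructed such matrices by appending rows to known ones. The following family of this kind was obtained in~\cite{AKT} from Lehman's structure theory and a study of adjacencies. It can be verified without either.

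\begin{thm}[{\cite[Theorem~6.11]{AKT}}]
Let $n\ge9$ be an odd multiple of $3$. Let the rows of $E$ be the characteristic vectors of the $n$ pairs $\{j,j+1\}$, with indices modulo $n$, and of the three residue classes modulo $3$ in $[n]$. Then $E$ is minimally nonideal.
\end{thm}

\begin{proof}
The point $\frac12\one$ lies in $Q(E)$. It is a vertex because, $n$ being odd, it is the only solution of the equations $x_j+x_{j+1}=1$, $j\in[n]$. Now let $x$ be a vertex of $F=Q(E)\cap\{z\mid z_i=\varepsilon\}$.

If $x(K)>1$ for all three classes $K$, then $x$ remains a vertex when these three inequalities are dropped. After substituting $x_i=\varepsilon$, the remaining system has an integral right-hand side, and its matrix consists of unit rows and the incidence matrix of a path. This matrix is totally unimodular, so $x$ is integral~\cite[Chapter~19]{Sc86}.

Otherwise, $x(K)=1$ for some class $K$. For $j\in K$, the binary vector
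\[
u^j=\one-\chi(K)+\ee_j-\ee_{j-1}-\ee_{j+1}
\]
has no two cyclically consecutive zeros and has a one in each class, so $u^j\in Q(E)$. The convex combination $y=\sum_{j\in K}x_ju^j$ satisfies $y_j=x_j$ and $y_{j\pm1}=1-x_j\le x_{j\pm1}$ for $j\in K$. Thus $y\le x$.

Let $\bar u^j$ be $u^j$ with its $i$-th coordinate set to $\varepsilon$. If $x_j>0$, then $\bar u^j\ge u^j$: this is clear for $\varepsilon=1$, and for $\varepsilon=0$ it follows from $y_i\le x_i=0$. Hence $\bar y=\sum_{j\in K}x_j\bar u^j$ is a convex combination of binary points of $F$, with $\bar y\le x$ and $\bar y_i=x_i$. It follows that $2x-\bar y$ is in $F$ too. As $x$ is a vertex, it must equal $\bar y$, and then it must be one of the binary points $\bar u^j$.
\end{proof}

\end{document}
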